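# Thermal coherence length of the Bose-Hubbard chain: a sharp bound from Yang-Lee zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the length $\xi$ over which atom-atom correlations decay in the 1D Bose-Hubbard model, for arbitrary hopping $J>0$, repulsion $U>0$ and temperature $T>0$. Outside the Mott lobes, $\xi$ is at least the value obtained by inserting the ground-state equation of state of the interacting chain into the exact formula for hard-core bosons. This inequality characterizes the complement of the lobes, and it is an equality for $U=\infty$. It implies that $\xi$ is of exact order $1/T$ at almost every chemical potential outside the lobes. The Luttinger parameter defined from $\xi$ and the compressibility then satisfies the optimal bound $K\le1$. The main step is a finite-temperature inequality of Lieb-Schultz-Mattis type, obtained by counting zeros of the partition function.

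---

Bosons in a 1D lattice are expected to form either a Mott insulator at integer filling [1] or a Luttinger liquid [2]. In the liquid, atom-atom correlations should decay as $r^{-K/2}$ at $T=0$, and exponentially over a length proportional to $1/T$ at low temperature. Coherence lengths can be measured in optical lattices [3], and $K$ is used to locate the Mott lobes numerically [4]. Ghanbari, Corney and Kieu [5] simulated open chains of up to 11 sites with the gauge $P$ representation. Their power-law fits gave $K\approx4.0$ at $T=U$ and $K\approx1.6$ at $T=U/2$, and sampling error limited both size and temperature.

The thermal correlation length is known exactly for hard-core bosons [6]. At finite $U$, the model has been treated rigorously by expansions at small hopping [7] and high temperature [7,8]. Luttinger liquid relations have been proved for spin chains close to free fermions [9]. The McBryan-Spencer method [10] works at any coupling, but bounds $\xi$ only from above. Lieb-Schultz-Mattis arguments [11] constrain ground states and gaps at non-integer filling. We know of no published lower bound on $\xi$ that diverges as $T\to0$ at general $J/U$.

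In this paper we prove such a bound, with the optimal constant. The Hamiltonian of the open chain is

$$H_M=-J\sum_{i=1}^{M-1}(a_i^\dagger a_{i+1}+a_{i+1}^\dagger a_i)+\frac U2\sum_{i=1}^Mn_i(n_i-1),\tag{1}$$

with $J,U>0$. We write $N=\sum_in_i$, $\beta=1/T$, $z=e^{\beta\mu}$ and $Z_M(z)=\mathrm{Tr}\,z^Ne^{-\beta H_M}$. The grand canonical correlations are $C_i(r)=\langle a_i^\dagger a_{i+r}\rangle$. We show in section III A that

$$\xi^{-1}(\mu,T)=-\lim_{r\to\infty}r^{-1}\ln C_i(r)\tag{2}$$

exists and is positive, with convergence uniform in $i\ge1$ and $M\ge i+r$.

Let $P_T(\mu)=\lim_M(T/M)\ln Z_M$ be the pressure and $P_0$ its limit at $T=0$ (appendix A). Both are convex in $(\mu,J)$. Using right derivatives, $\rho_0=\partial_\mu P_0$ is the ground-state density and $\mathcal E=J\partial_JP_0$ is the magnitude of the kinetic energy per site. We say that $\mu$ is *inside a Mott lobe* if $\rho_0$ equals a constant integer, possibly zero, in a neighbourhood of $\mu$. All other $\mu$, including lobe boundaries, are *outside the lobes*.

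**Theorem 1.** *The chemical potential $\mu$ is outside the Mott lobes if and only if, for every $T>0$,*

$$\xi^{-1}(\mu,T)\le\Phi(\mu,T):=\int\ln\coth\frac{|\mu-\epsilon|}{2T}\,d\rho_0(\epsilon).\tag{3}$$

**Theorem 2.** *Let $\mu$ be outside the lobes. Suppose that the compressibility $\kappa=\rho_0'(\mu)$ exists and is finite, as it does for almost every $\mu$. Then*

$$\frac{2}{\pi^2\kappa}\le\liminf_{T\to0}T\xi\le\limsup_{T\to0}T\xi\le2\mathcal E.\tag{4}$$

The upper bound in (4) follows from the method of [10]. The lower bounds on $\xi$ rest on a third result, which needs no assumption on $\mu$. Define

$$I(\mu,T)=\beta\inf_{m=0,1,2,\dots}\ \sup_t\,[P_T(\mu)+mt-P_T(\mu+t)],\qquad w(y)=\frac{2y}{\pi^2\sinh y}.\tag{5}$$

Thus $TI$ is the free energy per site needed to impose an integer filling. The function $w$ is a probability density with variance $\pi^2/2$.

**Theorem 3.** *For all $\mu$ and $T>0$, the function $\phi=\min(\xi^{-1},I)$ satisfies*

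$$\int w(y)\,\phi(\mu+Ty,T)\,dy\le2\beta\int w(y)\,[P_T(\mu+Ty)-P_T(\mu)]\,dy.\tag{6}$$

The right side is $\pi^2/2$ times a weighted average of $T\partial_\mu^2P_T$, the number variance per site. Small number fluctuations therefore force either nearly integer filling or a long coherence length.

## I. Formalism of the matching representation and derivation of folding inequalities

With $\mathcal H=H_M-\mu N$, define

$$X_M=\mathrm{Tr}\,a_1^\dagger a_Me^{-\beta\mathcal H},\qquad F_M(\tau)=\mathrm{Tr}\,e^{-(\beta-\tau)\mathcal H}a_Me^{-\tau\mathcal H}a_1^\dagger,\qquad Y_M=\int_0^\beta F_M\,d\tau.\tag{7}$$

A tilde denotes the same quantity at temperature $T/2$ and the same $\mu$, so that $\tilde Z_M(z)=\mathrm{Tr}\,z^{2N}e^{-2\beta H_M}$. The constant $\bar n$ is the size-independent bound on $\langle n_i\rangle$ from appendix A.

**Lemma 1.** *For $M\ge3$, $r\ge2$, $z>0$ and complex $\zeta$,*

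$$|Z_{M+1}(\zeta)Z_{M-1}(\zeta)-Z_M(\zeta)^2|\le2\beta J\,X_{2M}(|\zeta|),\tag{8}$$

$$C_i(r)\le J(\bar n+1)e^{2\beta J\bar n}\,Y_{r-1}/Z_{r-1},\tag{9}$$

$$\tilde X_M(z)\le X_M(z)Z_M(z),\qquad|Z_M(\mathrm iz)|^2\le\tilde Z_M(z).\tag{10}$$

The proof switches alternating paths in perfect matchings. This is a classical device, and (8) is modelled on the path identities of Heilmann and Lieb [12]. Matchings were used for quantum XY models in [13,14], and (9) is of Simon-Lieb type [14,15]. For free fermions, the second relation in (10) is a known identity between purity and counting statistics [16]. We use (9), (10) and their direct consequences as tools and claim no priority for them.

### A. Matchings

Consider the model on any finite graph, with hopping matrix $\mathsf J$. Take $\ell\ge2$ periodic time layers, and put $\Delta=\beta/\ell$, $q=\lceil1/(U\Delta)\rceil$ and $W=1+\Delta\mathsf J$. Give each site $q$ slots $\sigma$.

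For each triple $(i,\sigma,t)$, introduce an in-vertex and an out-vertex, joined by a vacancy edge of weight 1. Join the out-vertex of $(i,\sigma,t)$ to the in-vertex of $(j,\sigma',t+1)$ by an edge of weight $W_{ij}/q$. This graph is bipartite, and the weight of a matching is the product of its edge weights.

A perfect matching selects $n$ occupied slots in each layer, together with bijections between consecutive layers. Summing over the bijections gives permanents. These are the matrix elements of $(vWv^\dagger)^{\otimes n}$ between boson states with distinct occupied slots, where $v|i\rangle=q^{-1/2}\sum_\sigma|i,\sigma\rangle$. Compressing the projector on distinct slots by $v^{\otimes n}$ gives

$$Q=\prod_i\prod_{k=0}^{n_i-1}(1-k/q).$$

At fixed $n$ we have $QW^{\otimes n}=1-\Delta H+O(\Delta^2)$. The total weight of the $n$-particle matchings is therefore

$$\mathrm{Tr}_n(QW^{\otimes n})^\ell\longrightarrow\mathrm{Tr}_n\,e^{-\beta H}\qquad(\ell\to\infty).\tag{11}$$

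The convergence is locally uniform in complex $\mathsf J$, so Taylor coefficients converge too. In particular, consider an added bond $\{i,j\}$ of strength $J$. The matchings with exactly one edge on it have limiting weight $2\beta J\,\mathrm{Tr}_n\,a_i^\dagger a_je^{-\beta H}$, where $H$ omits that bond.

All maps below preserve the total particle number. We always take $\ell\to\infty$ at fixed total number and sum over that number afterwards.

### B. Folding in space

Colour red the segment of a chain strictly between two sites $i<j$. Add a blue copy of the segment, attached to the same two sites. Call the edges on the four attaching bonds *terminal*.

Given a perfect matching, identify the two copies. Each vertex of the segment then meets one red and one blue edge. These edges form alternating cycles, including doubled edges, and alternating paths that end in terminal edges. Exchanging the colours on one component gives another perfect matching of the same weight. We call a path *spanning* if it joins site $i$ to site $j$.

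*Proof of (8).* Let $i,j$ be the ends of a chain of $M+1$ sites. The enlarged graph is then a ring of $2M$ sites. The product $Z_{M+1}Z_{M-1}$ counts matchings whose terminal edges are all red. The product $Z_M^2$ counts those whose left terminal edges are red and whose right terminal edges are blue.

Among matchings without a spanning path, switching every path that ends at $j$ is a bijection between these two classes. These contributions cancel.

In each remaining matching, switch one spanning path, chosen by a fixed rule. The result has exactly one blue left terminal edge. That edge identifies the switched path, so the map is injective on each class.

The ring without the blue left bond is a chain of $2M$ sites. Each remainder is therefore coefficientwise between $0$ and $2\beta JX_{2M}$, which gives (8). ∎

*Proof of (9).* Take $j=i+r$ and also add a bond $\{i,j\}$ of strength $J$. Matchings with exactly one edge on that bond and no blue terminal edge have weight $2\beta JZ_MC_i(r)Z_{r-1}$.

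An even number of matching edges leave the vertices belonging to sites $\le i$. Hence the number of left terminal edges is odd, and a spanning path exists. Switching one such path injects these matchings into those with exactly one blue terminal edge on each side.

Expanding to first order in each blue attaching bond, the latter matchings have weight

$$2\beta J^2\int_0^\beta F_{r-1}(\tau)F'_{ij}(\beta-\tau)\,d\tau,\qquad F'_{ij}(\tau)=\mathrm{Tr}\,e^{-(\beta-\tau)\mathcal H'}a_ie^{-\tau\mathcal H'}a_j^\dagger.$$

Primes refer to the $M$-site chain with the added bond. By Cauchy-Schwarz, $F'_{ij}\le(F'_{ii}F'_{jj})^{1/2}$. The function $F'_{ii}$ is convex in $\tau$, with end values $Z'\langle n_i+1\rangle'$ and $Z'\langle n_i\rangle'$. Thus $F'_{ij}\le(\bar n+1)Z'$. Finally, $Z'\le e^{2\beta J\bar n}Z_M$ by (A1). ∎

### C. Folding in imaginary time

*Proof of (10).* Superposing a red and a blue matching, each with $\ell$ layers, gives doubled edges and cycles of even length. Each cycle has two colourings and each doubled edge has one.

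Reducing time modulo $\ell$ in a matching with $2\ell$ layers, at the same $\Delta$, gives a superposition of the same kind. Call its edges from layer 0 to layer 1 *seam edges*. When a cycle is lifted back to $2\ell$ layers, the sheet changes at each vertex and along each seam edge. So a cycle has two lifts if it contains an even number of seam edges, and none otherwise. A doubled edge has one lift.

A superposition thus has at most as many lifts as colourings. Close the chain into a ring and keep the superpositions with exactly one edge on the new bond. This gives $4\beta J\tilde X_M\le2(2\beta JX_M)Z_M$, which is the first inequality.

In $Z_M(\mathrm iz)Z_M(-\mathrm iz)$, the two colourings of a cycle contribute $\mathrm i^k+\mathrm i^{-k}$, where $k$ is its number of red minus blue seam edges. The modulus of this factor equals the number of lifts of the cycle. This gives the second inequality. ∎

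## II. Comparisons in limiting cases

### A. Hard-core bosons

For $U=\infty$ we have $\rho_0(-2J\cos k)=k/\pi$. For $|\mu|<2J$, the exact solution [6] gives

$$\xi^{-1}=\frac1\pi\int_0^\pi\ln\coth\frac{|\mu+2J\cos k|}{2T}\,dk.$$

Hence (3) is an equality at every temperature. At $\mu=-2J\cos k$ we also have $\kappa=1/(2\pi J\sin k)$ and $\mathcal E=(2J/\pi)\sin k$, so the two bounds in (4) coincide.

### B. Large finite $U$

The estimate (A2) is uniform for large $U$, so $P_0$ tends to the hard-core pressure when $|\mu|<2J$. By convexity, $\rho_0$ and $\mathcal E$ converge locally uniformly there.

On any interval, $\int\kappa\,d\mu$ is at most the increase of $\rho_0$. For any $\delta>0$ and large enough $U$, it follows that $\pi^2\kappa\mathcal E\le1+\delta$ on a set of positive measure outside the lobes. Thus neither constant in (4) can be improved, even if $U$ is required to be finite.

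### C. Low density

The region outside the lobes contains an interval for every $J/U$. Indeed,

$$H_M+2JN\ge J\sum_i(a_i-a_{i+1})^\dagger(a_i-a_{i+1})+\frac U2\sum_in_i(n_i-1).$$

Divide the chain into blocks of $b$ sites and drop the terms joining them. A block with $N_b\ge2$ particles has strictly positive energy, growing quadratically in $N_b$. Its energy is therefore at least $c_b(N_b-1)$ for some $c_b>0$.

This gives $P_0\le(\mu+2J)/b$ for $0\le\mu+2J\le c_b$. Since $b$ is arbitrary, $\rho_0\to0$ as $\mu\downarrow-2J$. Placing one particle in each long block shows that $P_0>0$ for $\mu>-2J$. Hence $0<\rho_0<1$ just above $-2J$.

## III. The $M$-site model for $U>0$ and $J>0$

At fixed $T$, we write $x=\beta\mu$, $p_M(x)=M^{-1}\ln Z_M(e^x)$ and $p=\lim p_M=\beta P_T$.

### A. Existence of the correlation length

All terms in the expansion of (7) in the hopping are nonnegative. Extend $F_L$ periodically, and keep only the terms with a single hop across a given bond. This gives

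$$F_{L+L'}(\tau)\ge J\int_0^\beta F_L(s)F_{L'}(\tau-s)\,ds.$$

Since $F_1(\tau)\ge e^{\mu\tau}$ for $0\le\tau<\beta$, we obtain

$$Y_{L+L'}\ge JY_LY_{L'},\qquad X_{L+1}\ge J\min(1,z)\,Y_L.$$

We also have $0<Y_L\le\beta(\bar n+1)Z_L$, as in the proof of (9). By Fekete's lemma, $g(x)=\lim L^{-1}\ln Y_L$ exists and is finite. It is convex, because $Y_L$ is a positive mixture of exponentials in $x$.

Positivity also gives $Z_MC_i(r)\ge Z_{i-1}X_{r+1}Z_{M-i-r}$, with $Z_0=1$. Together with (A1) and (9), this yields

$$c\,Y_r/Z_{r+1}\le C_i(r)\le c'\,Y_{r-1}/Z_{r-1},$$

where $c,c'>0$ do not depend on $M$, $i$ or $r$. This proves the existence of the limit (2), and

$$\xi^{-1}=p-g,\qquad g=\lim_LL^{-1}\ln X_L.\tag{12}$$

In particular, $\xi^{-1}$ is continuous in $\mu$.

To bound $\xi$ from above we follow [10]. Conjugation by $\exp(\alpha\sum_jj\,n_j)$ multiplies $a_1^\dagger a_M$ by $e^{-\alpha(M-1)}$. It turns $H_M$ into an operator whose Hermitian part has hopping $J\cosh\alpha$.

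In each number sector, use $\|a_1^\dagger a_M\|\le N\le e^{\delta N}/\delta$ and the trace-norm inequality $\|e^A\|_1\le\mathrm{Tr}\,e^{(A+A^\dagger)/2}$ [17]. Letting $M\to\infty$ and then $\delta\to0$ gives

$$\xi^{-1}\ge\alpha-\beta\,[P_T(\mu;J\cosh\alpha)-P_T(\mu;J)].$$

The right side is positive for small $\alpha>0$. Setting $\alpha=bT$ and using convexity in $J$, we find $\liminf_{T\to0}(T\xi)^{-1}\ge b-b^2\mathcal E/2$. Optimizing over $b$ gives, for every $\mu$,

$$\limsup_{T\to0}T\xi\le2\mathcal E.\tag{13}$$

### B. Yang-Lee zeros and proof of Theorem 3

By (A3), $Z_M$ is an entire function of order zero, and $Z_M(0)=1$. Hence $Z_M(\zeta)=\prod_j(1-\zeta/\zeta_j)$, where the $\zeta_j$ are its Yang-Lee zeros [18]. Define

$$\eta_M(x)=2p_M(x)-\frac1M\sum_j\ln\left|1-\frac{e^{2x}}{|\zeta_j|^2}\right|,\qquad\eta=\liminf_M\eta_M.$$

On the circle $|\zeta|=e^x$,

$$|Z_M(\zeta)|\,Z_M(e^x)\ge|Z_M(\zeta)Z_M(-\zeta)|\ge\prod_j\left|1-e^{2x}/|\zeta_j|^2\right|.$$

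Therefore $\eta_M\ge0$ and

$$\min_{|\zeta|=e^x}|Z_M(\zeta)|\ge e^{M(p_M-\eta_M)}.\tag{14}$$

**Lemma 2.** *For every $x$, $\eta(x)\ge\min(\xi^{-1},I)$.*

*Proof.* Suppose that $\eta<\xi^{-1}=p-g$. Choose $\lambda$ with $g<\lambda<p-\eta$, and put $u_M=e^{-\lambda M}Z_M$ on the circle $|\zeta|=e^x$. By (8) and (12), there is $\theta\in(0,1)$ such that, for all large $M$,

$$|u_{M+1}u_{M-1}-u_M^2|\le\theta^M.\tag{15}$$

By (14), there is $s>1$ such that $s^{-M}\min|u_M|$ is unbounded.

We first show that $|u_M|\ge1$ on the whole circle for all large $M$. The argument is a uniform version of Hadamard's determinant criterion for a dominant pole [19]. Fix $M_0$ such that (15) holds for $M\ge M_0$ and $\prod_{M\ge M_0}(1-\theta^M)\ge1/s$. Let $B=\max(1,\max|u_{M_0}|)$, and choose $M_2>M_0$ with $\min|u_{M_2}|>Bs^{M_2}$.

For a given $\zeta$, let $M_1\in(M_0,M_2]$ be the first index with $|u_{M_1}|>Bs^{M_1}$. Then $|u_{M_1}|>1$ and $|u_{M_1}|\ge s|u_{M_1-1}|$. Whenever $M\ge M_0$ and $|u_M|\ge1$, (15) gives $u_{M-1}\ne0$ and

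$$|u_{M+1}/u_M|\ge(1-\theta^M)\,|u_M/u_{M-1}|.$$

By induction and the choice of $M_0$, the sequence $|u_M|$ is nondecreasing from $M_1$ onward. Thus $|u_M|\ge1$ on the circle for all $M\ge M_2$.

Let $k_M$ be the number of zeros of $Z_M$ inside the circle. Rouché's theorem and (15) now give

$$k_{M+1}+k_{M-1}=2k_M\qquad(M>M_2).$$

The integers $k_M$ eventually form an arithmetic progression. Hence $k_M/M$ tends to a nonnegative **integer** $m$.

Now put $R_M(x)=M^{-1}\sum_j(x-\ln|\zeta_j|)_+$. This function is convex, with slope $k_M/M$ at $x$. Jensen's formula gives $R_M\le p_M$ everywhere. The inequality $\ln|1-t^2|\le2(\ln t)_+$ gives $R_M\ge p_M-\eta_M/2$. For every $y$, therefore,

$$p_M(x+y)\ge R_M(x)+yk_M/M\ge p_M(x)-\eta_M(x)+yk_M/M.$$

Passing to a subsequence with $\eta_M(x)\to\eta(x)$, we obtain

$$\eta(x)\ge\sup_y\,[p(x)+my-p(x+y)]\ge I.\qquad∎$$

*Proof of Theorem 3.* We average $\eta_M$ as in Kjellberg's treatment of the minimum modulus [20]. By (B2),

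$$\int w(y)\eta_M(x+y)\,dy=2\int w(y)p_M(x+y)\,dy-\frac2M\sum_j\ln\left(1+\frac{e^x}{|\zeta_j|}\right).$$

The sum and integral may be interchanged, since the positive parts of the logarithms in $\eta_M$ sum to at most $2Mp_M(x+y)$. The last sum is at least $\ln Z_M(e^x)$. Fatou's lemma, together with dominated convergence from (A3), gives

$$\int w(y)\eta(x+y)\,dy\le2\int w(y)\,[p(x+y)-p(x)]\,dy.$$

Lemma 2 now gives (6). ∎

**Corollary.** *If $\rho_0$ is continuous at $\mu$ and $\rho_0(\mu)$ is not an integer, then $\xi\to\infty$ as $T\to0$.*

*Proof.* By (5), $p-I$ is a supremum of affine functions of $x$. Hence $p-\phi=\max(g,p-I)$ is convex. Its midpoint inequality reads

$$\phi(x)\le2\phi(x+y)+p(x)+p(x+2y)-2p(x+y).$$

Averaging against $w$ and using (6), we get

$$\phi(x)\le2A_1+A_2,\qquad A_j=\beta\int w(y)\,[P_T(\mu+jTy)-P_T(\mu)]\,dy.$$

The convex functions $P_T$ converge to $P_0$, which is differentiable at $\mu$. Thus $\beta[P_T(\mu+jTy)-P_T(\mu)]\to jy\rho_0(\mu)$. Convexity and (A3) bound this quantity by a polynomial in $|y|$. Since $w$ is even, $A_j\to0$, and so $\phi\to0$.

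Let $m_0<\rho_0(\mu)<m_0+1$ with $m_0$ an integer. In (5), take a small fixed $t>0$ when $m>m_0$, and a small fixed $t<0$ when $m\le m_0$. This shows that $\liminf TI>0$. Hence $I\to\infty$, and $\phi\to0$ forces $\xi^{-1}\to0$. ∎

### C. Proof of Theorem 1

We use (10) to carry the corollary to all temperatures. Put $d(T)=\beta[P_T(\mu)-P_0(\mu)]\ge0$.

Apply (B1) with $b=-z/\zeta_j$, sum over the zeros, and use the second inequality in (10). This gives

$$2\ln Z_M(z)\le\int h(y)\ln|Z_M(\mathrm ize^y)|^2\,dy\le\int h(y)\ln\tilde Z_M(ze^y)\,dy,$$

where $h(y)=1/(\pi\cosh y)$. Hence

$$P_T(\mu)\le\int h(y)P_{T/2}(\mu+Ty)\,dy.$$

Iterate this inequality, with (A3) providing domination. In the limit, $P_T(\mu)\le\mathbb E\,P_0(\mu+TS)$. Here $S=\sum_{k\ge0}2^{-k}y_k$, and the $y_k$ are independent with density $h$.

The characteristic function of $S$ is

$$\prod_{k\ge1}\mathrm{sech}(\pi s/2^k)=\frac{\pi s}{\sinh\pi s}.$$

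So $S$ has the logistic distribution, and $\mathbb E(u+S)_+=\ln(1+e^u)$. Since $P_0$ vanishes for $\mu\le-2J$, we have $P_0(\mu)=\int(\mu-\epsilon)_+\,d\rho_0(\epsilon)$. It follows that

$$d(T)\le\int\ln\left(1+e^{-|\mu-\epsilon|/T}\right)d\rho_0(\epsilon).\tag{16}$$

The first inequality in (10), together with (12), gives

$$\xi^{-1}(T)\le\xi^{-1}(T/2)+2d(T)-d(T/2).$$

After $n$ iterations, the accumulated terms are at most $d(T)+\sum_{k\ge0}d(T/2^k)$. Insert (16) and use $(1+t)\prod_{k\ge0}(1+t^{2^k})=(1+t)/(1-t)$. For all $\mu$ and $n$, we obtain

$$\xi^{-1}(\mu,T)\le\xi^{-1}(\mu,T/2^n)+\Phi(\mu,T).\tag{17}$$

*Outside the lobes.* We may assume $\Phi(\mu,T)<\infty$, so that $\rho_0$ is continuous at $\mu$. If $\rho_0(\mu)$ is not an integer, the corollary and (17) prove (3).

If $\rho_0(\mu)$ is an integer, then $\rho_0$ is non-integer throughout an open interval adjacent to $\mu$. This follows from monotonicity, continuity at $\mu$, and the assumption that $\mu$ is outside the lobes. Inequality (3) is already proved on that interval. Average it over the part within distance $\delta$ of $\mu$, and let $\delta\to0$.

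The left side converges by continuity. On the right side, the kernel has only a logarithmic singularity, and

$$\frac1\delta\int_0^\delta\ln\frac1{|u\pm t|}\,dt\le\ln\frac{4e}{|u|}.$$

This estimate follows by treating $|u|\ge2\delta$ and $|u|<2\delta$ separately. Dominated convergence shows that the right side tends to $\Phi(\mu,T)$, which proves (3).

*Inside a lobe.* The measure $d\rho_0$ vanishes near $\mu$, and $\rho_0$ grows at most polynomially by (A3). Hence $\Phi=O(e^{-c/T})$ for some $c>0$. By (13), inequality (3) fails for all sufficiently small $T$. ∎

Inside a lobe, $\xi^{-1}-\Phi$ is thus bounded below by a positive constant on some temperature interval $[T_*/2,T_*]$. By (17), $\xi$ then stays bounded as $T\to0$.

## IV. Bounds on the Luttinger parameter

*Proof of Theorem 2.* Since $\ln\coth(u/2)=\int_u^\infty ds/\sinh s$, Fubini's theorem gives

$$\Phi(\mu,T)=\int_0^\infty\frac{\rho_0(\mu+Tu)-\rho_0(\mu-Tu)}{\sinh u}\,du.$$

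Differentiability at $\mu$ and (A3) imply $\rho_0(\mu+t)-\rho_0(\mu-t)\le ct(1+t)$ for $t>0$. By dominated convergence,

$$\lim_{T\to0}\frac\Phi T=2\kappa\int_0^\infty\frac{u\,du}{\sinh u}=\frac{\pi^2\kappa}2.$$

Theorem 1 and (13) give (4). In particular, $\kappa$ and $\mathcal E$ are positive. ∎

Because correlations decay exponentially at every $T>0$, an exponent fitted as in [5] depends on the range of $r$. A definition free of this dependence comes from the Luttinger liquid relations $\xi=2v_s/(\pi KT)$ and $\kappa=1/(\pi v_sK)$, where $v_s$ is the sound velocity [2]. Eliminating $v_s$, we define

$$K(T)=\left(\frac{2}{\pi^2\kappa\,T\xi}\right)^{1/2}.$$

Theorem 2 then states that

$$\frac1{\pi\sqrt{\kappa\mathcal E}}\le\liminf_{T\to0}K(T)\le\limsup_{T\to0}K(T)\le1.\tag{18}$$

We use the convention of [4,5]; many authors call the reciprocal quantity $K$. Luttinger liquid theory motivates the definition but is not used in the proof. The upper limit 1 is the value that the theory predicts along the sides of the Mott lobes [4].

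## V. Conclusion

We have bounded the thermal coherence length of the Bose-Hubbard chain at every coupling and temperature in terms of its ground-state density. The bound is exact for hard-core bosons. It also gives a test for the Mott lobes: a violation of (3) at one temperature proves that $\mu$ is inside a lobe, and every interior point shows such a violation at low temperature. At almost every other $\mu$, the length $\xi$ is of order $1/T$ and the Luttinger parameter obeys (18).

The following statements are not proved here:

1. The compressibility is finite at every non-integer filling.
2. $K(T)$ converges to the exponent of the ground-state correlations.
3. The limiting value of $K$ at the tip of a lobe is $1/2$.

## Appendix A: Bounds uniform in the number of sites

Consider a finite graph with hoppings $J_{ij}\ge0$ and $\sum_jJ_{ij}\le\Gamma$. Let site $i$ have the largest mean occupation $\nu$, and replace its state by the vacuum.

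By subadditivity, the entropy falls by at most the entropy of that site, which is at most $1+\ln(1+\nu)\le1+\nu$. The terms of $H-\mu N$ involving $i$ had mean at least $\frac U2\nu(\nu-1)-(\mu+2\Gamma)\nu$, and now have mean zero. The Gibbs variational principle gives

$$\tfrac U2\nu(\nu-1)\le(\mu+2\Gamma)\nu+T(1+\nu).$$

Thus $\nu\le\bar n$, uniformly when $\mu$, $T$, $\Gamma$ and $1/U$ are bounded above. Since $0\le\langle a_i^\dagger a_j\rangle\le\bar n$,

$$0\le\partial\ln Z/\partial J_{ij}\le2\beta\bar n.\tag{A1}$$

For chains, this gives $Z_LZ_M\le Z_{L+M}\le e^{2\beta J\bar n}Z_LZ_M$. Hence $P_T$ exists and

$$0\le P_T-(T/M)\ln Z_M\le2J\bar n/M.\tag{A2}$$

The limits $T\to0$ and $M\to\infty$ therefore commute, and $P_T\ge P_0$. By convexity, $P_T\to P_0$ locally uniformly.

Finally, $H_M\ge\sum_i[\frac U2n_i(n_i-1)-2Jn_i]$. Completing the square gives

$$0\le(T/M)\ln Z_M\le c\,(1+\mu^2),\tag{A3}$$

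uniformly in $M$ and for bounded $T$.

## Appendix B: Two integral identities

Poisson's formula for $\ln|1+b\zeta|$ in the right half-plane, evaluated at $\zeta=1$, gives

$$\int h(y)\ln|1+b^2e^{2y}|\,dy=2\max_\pm\ln|1\pm b|,\qquad h(y)=\frac1{\pi\cosh y}.\tag{B1}$$

The formula applies directly when $\mathrm{Re}\,b\ge0$, and both sides are even in $b$.

The Fourier transforms of $h$ and $w$ are $\mathrm{sech}(\pi s/2)$ and $\mathrm{sech}^2(\pi s/2)$, so $w=h*h$. Applying (B1) first with imaginary $b$ and then with positive $b$ gives

$$\int w(y)\ln\left|1-e^{2(u+y)}\right|dy=\int h(y)\ln\left(1+e^{2(u+y)}\right)dy=2\ln(1+e^u).\tag{B2}$$
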